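\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Bate's counterexample to the Hausdorff density conjecture: the $\ell_1$-sum $\cP$ of a space of binary sequences and the real line is purely 2-unrectifiable, and every ball of radius $r$ in $\cP$ has $\cH^2$ measure $(2r)^2$.

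The main step is a sharp isodiametric inequality.
We obtain it by enclosing a set between two Lipschitz graphs and applying a single convexity inequality.
\end{abstract}

\title[The Hausdorff density conjecture]{A short proof that the Hausdorff density conjecture fails in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Kirchheim \cite{kirchheim}, an $n$-rectifiable metric space of finite $\cH^n$ measure satisfies
\begin{equation}\label{density}
\lim_{r\to 0}\frac{\cH^n(B(x,r))}{(2r)^n}=1
\end{equation}
at $\cH^n$-almost every point $x$.
The Hausdorff density conjecture asserts that, conversely, \eqref{density} forces rectifiability.
For subsets of Euclidean space this is true by the work of Besicovitch \cite{besicovitch}, Marstrand \cite{marstrand} and Mattila \cite{mattila75}, and Preiss \cite{preiss} showed that there any positive and finite limit suffices.
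Preiss and Ti\v{s}er \cite{preiss-tiser} settled the case $n=1$ in all metric spaces.
Related positive results were obtained by Lorent \cite{lorent} in $\ell_\infty^3$ and by Julia and Merlo \cite{julia-merlo} in certain homogeneous groups.

The following counterexample for $n=2$ is due to Bate \cite[Theorem 1.2]{bate}.
Let
\[
\cS=\{s\in\{0,1\}^{\Z}: s_i=0 \text{ for all large } i\},
\qquad
d(s,t)=\sum_{i\in\Z}2^i|s_i-t_i|,
\]
and give $\cP=\cS\times\R$ the metric $d((s,x),(t,y))=d(s,t)+|x-y|$.

\begin{theorem}\label{main}
The space $\cP$ is purely 2-unrectifiable and, for every $p\in\cP$ and $r>0$,
\[
\cH^2(B(p,r))=(2r)^2.
\]
\end{theorem}

In particular, an open ball of $\cP$ has finite measure, satisfies \eqref{density} at all of its points, and is not rectifiable.
Taking products gives the higher dimensional statement announced in \cite{bate}.

\begin{corollary}\label{higher}
For each $n\geq 2$ there is a purely $n$-unrectifiable metric space in which every ball of radius $r$ has $\cH^n$ measure $(2r)^n$.
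\end{corollary}

Our purpose is to give a simple proof of Theorem \ref{main}.
As in \cite{bate}, we use a product measure $\mu$ on $\cP$ for which balls of radius $r$ have measure $r^2$, and the difficulty lies in the isodiametric inequality
\begin{equation}\label{iso}
\mu(A)\leq \tfrac14(\diam A)^2.
\end{equation}
(See Rigot \cite{rigot} for the link between such inequalities and densities in Carnot groups.)
The argument in \cite{bate} places $A$ inside a ball of radius $\frac12\diam A$ in an ambient $\ell_1$ space, by induction over finite subsets, and then estimates the measure of a ball whose centre may lie outside $\cP$.
Such a ball need not exist, see Remark \ref{four}, so a different argument is needed.

We place $A$ between two 1-Lipschitz graphs instead.
Comparing antipodal points bounds the average gap between the graphs in terms of $\diam A$, and convexity shows that, for a given average gap, the graphs bounding a ball enclose the most area.
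This requires neither an ambient space nor density theorems for Hausdorff measure, and we never compute $\cH^1$ on $\cS$.
No result of \cite{bate} is used.

Both tools are classical.
The graphs are given by McShane's extension formula \cite{mcshane}.
The convexity step, Lemma \ref{comparison}, is a case of the martingale comparison behind the inequalities of Hoeffding \cite{hoeffding} and Azuma \cite{azuma}; see Bentkus \cite{bentkus} for general convex functions and McDiarmid \cite{mcdiarmid} for its use on product spaces.
Our contribution is to combine them with the antipodal map to prove \eqref{iso}.

Section \ref{sec:prelim} sets up the measure $\mu$.
In Section \ref{sec:density} we prove \eqref{iso} and compute $\cH^2$, and in Section \ref{sec:pu} we prove pure unrectifiability.
Section \ref{sec:higher} treats Corollary \ref{higher}.

\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ for an open ball, $\cL^n$ for Lebesgue measure and $x_+=\max\{x,0\}$.
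Hausdorff measure is normalised as in \eqref{density}, that is,
\[
\cH^n(A)=\lim_{\delta\to0}\inf\Big\{\sum_j(\diam A_j)^n: A\subset\bigcup_j A_j,\ \diam A_j\leq\delta\Big\}.
\]
A metric space $X$ is \emph{purely $n$-unrectifiable} if $\cH^n(F(K))=0$ for every $K\subset\R^n$ and every Lipschitz $F\colon K\to X$.

\begin{definition}
For $k\in\Z$, a \emph{cube} of \emph{size} $2^k$ is a non-empty subset of $\cS$ obtained by prescribing all digits $s_i$ with $i\geq k$.
\end{definition}

The cubes of size $\lambda=2^k$ form a countable partition of $\cS$.
Each has diameter $\lambda$, and points in different ones are at least $\lambda$ apart.
Any two cubes are nested or disjoint, the cubes form a base for the topology, and every bounded set lies in a cube.

Let $\nu$ be the image of Lebesgue measure on $[0,\infty)$ under the map that sends a number to its binary digits (terminating where possible).
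The preimage of a cube of size $\lambda$ is a dyadic interval of length $\lambda$, so the cube has measure $\lambda$.
Adding a fixed element of $\cS$ digit by digit modulo 2 is an isometry that permutes the cubes of each size, and hence preserves $\nu$.
By construction $d(0,\cdot)$ maps $\nu$ to Lebesgue measure on $[0,\infty)$, and therefore so does $d(s,\cdot)$ for every $s\in\cS$.
Thus $\mu=\nu\times\cL^1$ satisfies
\begin{equation}\label{ball}
\mu(B((s,x),r))=\int_{\cS}2(r-d(s,t))_+\dd\nu(t)=\int_0^r2(r-\tau)\dd\tau=r^2.
\end{equation}

\section{The Hausdorff density of \texorpdfstring{$\cP$}{P}}\label{sec:density}

We write $u_C$ for the mean of a function $u$ over a cube $C$ with respect to $\nu$.
The next lemma is an equality when $u$ is a cone $c-d(s,\cdot)$ with $s\in Q$.

\begin{lemma}\label{comparison}
If $Q$ is a cube of size $L$ and $u\colon Q\to\R$ is 1-Lipschitz, then
\[
\int_Q u_+\dd\nu\leq\int_{u_Q-L/2}^{u_Q+L/2}x_+\dd x.
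\]
\end{lemma}

\begin{proof}
The function $\Phi_\lambda(a)=\int_{-\lambda/2}^{\lambda/2}(a+x)_+\dd x$ is convex and satisfies $\Phi_\lambda(a)\geq\lambda a_+$.
We must bound $\int_Q u_+\dd\nu$ by $\Phi_L(u_Q)$.

A cube $C\subset Q$ of size $2\lambda$ consists of two cubes $C',C''$ of size $\lambda$.
They are exchanged by flipping one digit, which preserves $\nu$ and moves each point a distance $\lambda$.
Hence $u_{C'}$ and $u_{C''}$ have average $u_C$ and differ by at most $\lambda$.
By convexity,
\[
\Phi_\lambda(u_{C'})+\Phi_\lambda(u_{C''})
\leq\Phi_\lambda(u_C-\lambda/2)+\Phi_\lambda(u_C+\lambda/2)
=\Phi_{2\lambda}(u_C).
\]
Iterating gives $\sum_C\Phi_\lambda(u_C)\leq\Phi_L(u_Q)$, where the sum is over the cubes $C\subset Q$ of any fixed size $\lambda\leq L$.
Since $u\leq u_C+\lambda$ on each of them,
\[
\int_Q u_+\dd\nu\leq\sum_C\lambda(u_C)_++\lambda L\leq\Phi_L(u_Q)+\lambda L.
\]
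Now let $\lambda\to0$.
\end{proof}

\begin{proposition}\label{isodiametric}
Every Borel set $A\subset\cP$ satisfies $\mu(A)\leq\frac14(\diam A)^2$.
\end{proposition}

\begin{proof}
We may assume that $A$ is non-empty and that $D=\diam A$ is finite.
Choose a cube $Q$, of size $L=2^k$ say, with $A\subset Q\times\R$.
The functions
\[
f(s)=\sup_{(t,x)\in A}\big(x-d(s,t)\big),
\qquad
g(s)=\sup_{(t,x)\in A}\big(-x-d(s,t)\big)
\]
are finite and 1-Lipschitz on $Q$, and $-g(s)\leq x\leq f(s)$ for all $(s,x)\in A$.
Thus $u=(f+g)/2$ is 1-Lipschitz and $\mu(A)\leq2\int_Qu_+\dd\nu$.

For $s\in Q$, let $\bar s\in Q$ be the antipodal point, obtained by flipping every digit $s_i$ with $i<k$.
Then $d(s,\bar s)=L$.
If $(t,x),(t',y)\in A$, then $x-y\leq D-d(t,t')$, and so
\[
\big(x-d(s,t)\big)+\big(-y-d(\bar s,t')\big)
\leq D-d(s,t)-d(t,t')-d(t',\bar s)\leq D-L.
\]
That is, $f(s)+g(\bar s)\leq D-L$.
Since $s\mapsto\bar s$ preserves $\nu$, averaging over $Q$ gives $u_Q+L/2\leq D/2$.
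By Lemma \ref{comparison},
\[
\mu(A)\leq2\int_{u_Q-L/2}^{u_Q+L/2}x_+\dd x\leq2\int_0^{D/2}x\dd x=\frac{D^2}{4}.\qedhere
\]
\end{proof}

Together with \eqref{ball}, the following gives $\cH^2(B(p,r))=(2r)^2$.

\begin{proposition}\label{hausdorff}
On Borel subsets of $\cP$ we have $\cH^2=4\mu$.
\end{proposition}

\begin{proof}
Applying Proposition \ref{isodiametric} to the closures of the sets in a cover gives $\cH^2\geq4\mu$.

For the reverse inequality, call $T=C\times[j\lambda,(j+1)\lambda)$ a \emph{tile} if $C$ is a cube of size $\lambda$ and $j\in\Z$.
Then $(\diam T)^2=(2\lambda)^2=4\mu(T)$.
Any two tiles are nested or disjoint.
Hence, for each $\delta>0$, an open set $U$ is partitioned by the maximal tiles of diameter at most $\delta$ that it contains.
Therefore $\cH^2(U)\leq4\mu(U)$, and the outer regularity of $\mu$ extends this to all Borel sets.
\end{proof}

\begin{remark}\label{four}
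The map $s\mapsto(2^is_i)_{i\in\Z}$ embeds $\cS$ isometrically in $\ell_1$.
The proof of \eqref{iso} in \cite[Section 4]{bate} rests on the claim that a subset of $\cS$ or $\cP$ of diameter $D$ lies in an ambient ball of radius $D/2$.
Consider the four points with $(s_2,s_1,s_0)$ equal to $000$, $011$, $101$, $110$ and all other digits zero.
Their mutual distances are 3, 5 and 6, so $D=6$.
Each of the three digits equals 1 for exactly two of the points.
The four distances to any point of $\ell_1$ therefore sum to at least $2(1+2+4)=14$, and one of them is at least $7/2>D/2$.
The same holds in $\ell_1\times\R$.
\end{remark}

\section{Pure unrectifiability}\label{sec:pu}

We use two standard facts about $\cL^n$, see \cite[Chapter 2]{mattila-book}.
By the Lebesgue density theorem applied to the closure of a set $K\subset\R^n$, almost every $z\in K$ satisfies
\begin{equation}\label{dense}
\dist(w,K)=o(|w-z|)\quad\text{as } w\to z.
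\end{equation}
By the Vitali covering theorem, if a family of closed balls contains arbitrarily small balls centred at almost every point of $K$, then countably many disjoint members cover almost all of $K$.

\begin{proposition}\label{pu}
The space $\cP$ is purely 2-unrectifiable.
\end{proposition}

\begin{proof}
Let $F=(\gamma,h)\colon K\to\cS\times\R$ be $M$-Lipschitz with $M>0$.
We may assume that $K\subset\R^2$ is bounded.
Fix an integer $N\geq1$ and a point $z\in K$ satisfying \eqref{dense}.
For all small $\rho\in(0,1)$, every point of the closed disc $\Delta$ of centre $z$ and radius $\rho$ is at distance less than $\rho/N$ from $K$.

Given $z'\in K\cap\Delta$, divide the segment $[z,z']$ into $N$ equal parts and move each interior division point into $K$ by less than $\rho/N$.
This joins $z$ to $z'$ by a chain in $K$ with steps of length at most $3\rho/N$.
Let $\lambda$ be the power of 2 with $3M\rho/N<\lambda\leq6M\rho/N$.
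The image of the chain under $\gamma$ has steps shorter than $\lambda$, so it cannot leave the cube $C$ of size $\lambda$ containing $\gamma(z)$.
Consequently
\[
F(K\cap\Delta)\subset C\times[h(z)-M\rho,h(z)+M\rho],
\]
and Proposition \ref{hausdorff} gives $\cH^2(F(K\cap\Delta))\leq48M^2\rho^2/N$.

Cover almost all of $K$ by disjoint discs of this kind.
They lie in the 1-neighbourhood of $K$, so their squared radii sum to at most a constant $c_K$ independent of $N$.
As $F$ maps Lebesgue null sets to $\cH^2$-null sets, $\cH^2(F(K))\leq48M^2c_K/N$.
Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine \eqref{ball} with Propositions \ref{hausdorff} and \ref{pu}.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

\begin{proof}[Proof of Corollary \ref{higher}]
Give $\cP\times\R^{n-2}$ the metric $\max\{d(p,q),\|y-z\|_\infty\}$ and the measure $\mu_n=\mu\times\cL^{n-2}$.
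By \eqref{ball}, a ball of radius $r$ has measure $(2r)^n/4$.
A Borel set of diameter $D$ lies in the product of a closed subset of $\cP$ of diameter at most $D$ and $n-2$ intervals of length $D$.
By Proposition \ref{isodiametric} its measure is at most $D^n/4$.
Equality holds for the product of a tile of diameter $D$ and $n-2$ dyadic intervals of length $D$.
Using these products as tiles, the proof of Proposition \ref{hausdorff} gives $\cH^n=4\mu_n$, as required.

The proof of Proposition \ref{pu} applies to $K\subset\R^n$, with balls in place of discs.
Now $F(K\cap\Delta)$ lies in the product of $C$ and $n-1$ intervals of length $2M\rho$, so its $\cH^n$ measure is at most $12(2M\rho)^n/N$.
Summing over a Vitali cover and letting $N\to\infty$ gives $\cH^n(F(K))=0$.
\end{proof}

\end{document}
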